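# Repeating Telepathy: Near-Optimal Parallel Repetition for Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a parity game, separated players who share an entangled state always answer correctly, while classical players are sometimes wrong. Asking many instances at once widens this gap. However, classical players can then make each answer depend on all of their questions. Known parallel repetition theorems show that their success probability decays exponentially, but leave the rate undetermined.

This paper shows that, with many players, the rate is almost that of blind guessing. For every input length and every $r$, $n$ classical players win $r$ simultaneous parity games with probability at most $2^{-(1-\varepsilon_n)r}$, where $\varepsilon_n=7\cdot 2^{-0.84\sqrt n}$. We also obtain a near-optimal threshold theorem, and show that the success probability stays below $2^{-0.9r}$ even after $\Omega(nr)$ bits of communication.

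## 1 Introduction

This work measures how badly classical players fail at repeated pseudo-telepathy games. In such a game the players receive inputs that satisfy a promise, and must produce suitably related outputs without communicating. Entanglement lets them succeed every time, and no classical strategy does.

Tafliovich and Hehner [1] formalised these games in quantum predicative programming and analysed quantum strategies for several of them. Their most general example is the $n$-player parity game, which contains Mermin's game. Their analysis establishes the quantum half of pseudo-telepathy: a certain program wins. The strength of the phenomenon depends on the other half, a bound on *every* classical program.

A single parity game cannot show a large gap, since guessing wins half of the time. It is therefore natural to play $r$ games together. The quantum program, run $r$ times, still wins them all, whereas guessing wins them all with probability $2^{-r}$. We ask how much classical players can gain over guessing by coordinating their answers across the games.

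Our analysis is based on Shannon entropy. A classical strategy is represented by subsets of $\mathbb Z_4^r$, and a winning play by a walk whose steps come from these subsets. A short calculation, applied recursively to pairs of copies of a step, shows that such a walk has little bias towards any endpoint. We introduce no new game or quantum strategy.

Section 2 fixes the notation. Section 3 contains the main technical contribution, a bound on sums in $\mathbb Z_4^r$. Section 4 applies it to Mermin's game, to parity games, and to players who communicate. Section 5 lists what remains open. The Appendix collects the facts about entropy that we use.

### 1.1 Our contribution and related work

Let $\omega(n,l,r)$ be the largest probability with which $n$ classical players win $r$ simultaneous parity games on $l$-bit inputs. We prove, for all $n\ge3$ and $l,r\ge1$, that

$$2^{-r}\ \le\ \omega(n,l,r)\ \le\ 2^{-(1-\varepsilon_n)r},\qquad \varepsilon_n=7\cdot2^{-0.84\sqrt n}. \tag{1}$$

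Thus the classical value per game tends to $1/2$ as $n$ grows, uniformly in $l$ and $r$. For $n=100$ it is already below $0.508$.

Parity games originate with Mermin [2] for $l=1$ and with Buhrman, Høyer, Massar and Röhrig [3] for larger $l$. For one game and $l=1$ the classical value is $\frac12+2^{-\lceil n/2\rceil}$ (see [4]). For general $l$ the exact value of even one game is listed as open in [5].

Repetition of these games has been studied mostly for $n=3$ and $l=1$, the GHZ game, which was singled out as a hard case in [6]. Holmgren and Raz [7] proved polynomial decay. Braverman, Khot and Minzer [8] proved the bound $2^{-r/1028+O(1)}$, and Liu, Lovett and Mittal [9] proved a concentration bound. The recent preprint [10] connects the three-player value with the sum-difference problem and builds classical strategies from that connection. Exponential decay is now known for all XOR games of value below one, by Braverman and Minzer [11], and for all multiplayer games of value below one, by a theorem that Mittal [12] presents and credits to Gemini.

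The general theorems give $2^{-cr}$ for some game-dependent $c>0$. To our knowledge, no earlier result gives an exponent approaching the optimal $c=1$ for parity games. Three-player results cannot supply one. They transfer to $n$ players by merging players, but the repeated GHZ game has value at least $(3/4)^r$, and (1) is smaller than this once $n\ge19$. Bounding the bias of each XOR of the games separately, which works for the pseudorandom games of [13], also fails: as noted in [11] for three players, each such XOR has a bias that does not decay with $r$.

We use several existing ideas. The reformulation in $\mathbb Z_4^r$ is from [8]. Submodularity and conditionally independent copies are standard tools of entropic sumset theory [14], and copying arguments of this kind appear in [15] and [11]. Conditioning two copies on their sum is the fibring operation of Gowers, Green, Manners and Tao [16]. Our contribution is the inequality of Lemma 2 and its use along a winning walk in Proposition 3. The proofs rely only on the Appendix.

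## 2 Transversals and Entropy

Logarithms are to base 2, and all random variables take finitely many values. Fix $r\ge1$, let $G=\mathbb Z_4^r$, and let $\pi:G\to\mathbb Z_2^r$ be reduction modulo 2.

A nonempty set $B\subseteq G$ is a *partial transversal* if $\pi$ is injective on $B$. In that case $|B|\le2^r$. A random variable is *transversal* if its values lie in a partial transversal. If $X$ is transversal, then each of $\pi(X)$ and $2X$ determines $X$.

For a $G$-valued $Y$, a transversal $X$, and any random variables $T$ and $O$, define the *deficiency* and the *leak*

$$D(Y\mid T)=2r-H(Y\mid T),\qquad L(X\mid O)=r-H(X\mid O).$$

The deficiency measures how far $Y$ is from uniform on $G$. The leak measures how far $X$ is from $r$ unknown bits for someone who observes $O$.

We use two laws for leaks. First, observing a function of $O$ leaks no more than observing $O$. Second, if $O_a$ and $O_b$ are conditionally independent given $X$, then

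$$L(X\mid O_a,O_b)\le L(X\mid O_a)+L(X\mid O_b). \tag{2}$$

Both are proved in the Appendix.

## 3 Sums of Transversals

Suppose that a walk in $G$ moves from $Y$ to $Y+X$, where $X$ is transversal and may depend on $Y$. We show that if both positions are far from uniform, then they leak a lot about $X$. We then add up these leaks along a walk with a prescribed endpoint.

### 3.1 Three points in progression

We begin with a preliminary calculation in which the move is made in both directions.

**Lemma 1.** *For any jointly distributed $T$, $U\in G$ and transversal $X$,*
$$D(U\mid T)\le L(X\mid U+X,T)+L(X\mid U-X,T).$$

*Proof.* The points $U+X$ and $U-X$ have the same image under $\pi$. Their difference $2X$ determines $X$, so together they determine $(U,X)$. Hence

$$
\begin{aligned}
&H(U+X\mid T)+H(U-X\mid T) &&\text{submodularity}\\
\ge{}&H(U,X\mid T)+H(\pi(U+X)\mid T) &&\text{condition on }U\\
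\ge{}&H(U,X\mid T)+H(\pi(X)\mid U,T) &&X\text{ is transversal}\\
={}&H(U,X\mid T)+H(X\mid U,T).
\end{aligned}
$$

Therefore

$$
\begin{aligned}
&L(X\mid U+X,T)+L(X\mid U-X,T) &&\text{chain rule}\\
={}&2r-2H(U,X\mid T)+H(U+X\mid T)+H(U-X\mid T) &&\text{above}\\
\ge{}&2r-H(U,X\mid T)+H(X\mid U,T) &&\text{chain rule}\\
={}&D(U\mid T). &&\square
\end{aligned}
$$

### 3.2 Doubling a step

A walk supplies only the two points $Y$ and $Y+X$, and we have no control over $Y-X$. We obtain three points in progression by adding two copies of a step that share the same move.

A *step* is a jointly distributed triple $(T,Y,X)$ with $Y\in G$ and $X$ transversal. Here $T$ is side information, and no independence is assumed. Writing $Z=Y+X$, we associate two numbers with the step:

$$K=D(Y\mid T)+D(Z\mid T),\qquad \Lambda=L(X\mid Y,T)+L(X\mid Z,T).$$

**Lemma 2.** *For every step and every integer $j\ge0$,*
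$$K\le(2j+1)\Lambda+2r\cdot2^{-j}.$$

*Proof.* We use induction on $j$, for all steps at once.

For $j=0$, we have $H(Y\mid T)\ge H(Y\mid Z,T)=H(X\mid Z,T)$, so $D(Y\mid T)\le r+L(X\mid Z,T)$. In the same way $D(Z\mid T)\le r+L(X\mid Y,T)$. Adding gives $K\le\Lambda+2r$.

Now assume the claim for $j$, and fix a step. Sample $X$. Then sample $(T_a,Y_a)$ and $(T_b,Y_b)$ independently from the conditional distribution of $(T,Y)$ given $X$. Put

$$Z_a=Y_a+X,\qquad Z_b=Y_b+X,\qquad U=Y_a+Z_b=Z_a+Y_b.$$

The three points in progression are

$$U-X=Y_a+Y_b,\qquad U,\qquad U+X=Z_a+Z_b.$$

They show that $U$ has small deficiency:

$$
\begin{aligned}
&D(U\mid T_a,T_b) &&\text{Lemma 1}\\
\le{}&L(X\mid Z_a+Z_b,T_a,T_b)+L(X\mid Y_a+Y_b,T_a,T_b) &&\text{observe more}\\
\le{}&L(X\mid Z_a,T_a,Z_b,T_b)+L(X\mid Y_a,T_a,Y_b,T_b) &&\text{law (2)}\\
\le{}&2\Lambda.
\end{aligned}
$$

Define the *doubled step* to be $(T^*,Y_a,X)$, where $T^*=(T_a,T_b,U)$. Let $K^*$ and $\Lambda^*$ be its two numbers.

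Given $U$, knowing $Y_a$ is equivalent to knowing $Z_b$, and knowing $Z_a$ is equivalent to knowing $Y_b$. So the leak at most doubles:

$$
\begin{aligned}
&\Lambda^* &&\text{definition of }T^*\\
={}&L(X\mid Y_a,T_a,Z_b,T_b)+L(X\mid Z_a,T_a,Y_b,T_b) &&\text{law (2)}\\
\le{}&2\Lambda.
\end{aligned}
$$

The deficiency, on the other hand, nearly doubles:

$$
\begin{aligned}
&D(Y_a\mid T^*) &&\text{chain rule}\\
={}&2r-H(Y_a,Z_b\mid T_a,T_b)+H(U\mid T_a,T_b) &&\text{subadditivity}\\
\ge{}&2r-H(Y\mid T)-H(Z\mid T)+H(U\mid T_a,T_b) &&\text{definitions}\\
={}&K-D(U\mid T_a,T_b) &&\text{above}\\
\ge{}&K-2\Lambda.
\end{aligned}
$$

The same calculation with $(Z_a,Y_b)$ in place of $(Y_a,Z_b)$ gives $D(Z_a\mid T^*)\ge K-2\Lambda$. Thus $K^*\ge2K-4\Lambda$.

Finally, the induction hypothesis for the doubled step gives

$$2K-4\Lambda\ \le\ K^*\ \le\ (2j+1)\Lambda^*+2r\cdot2^{-j}\ \le\ 2(2j+1)\Lambda+2r\cdot2^{-j}.$$

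Dividing by 2 yields $K\le(2j+3)\Lambda+2r\cdot2^{-(j+1)}$. $\square$

### 3.3 Counting walks

If a sum of elements drawn uniformly from $B_1,\dots,B_n$ were uniform on $G$, each element of $G$ would have $4^{-r}\prod_i|B_i|$ representations. We bound the excess over this number.

**Proposition 3.** *Let $B_1,\dots,B_n$ be partial transversals, with $|B_i|=2^{r-d_i}$. Let $d\ge0$, and suppose that $d_i\le d$ for at least $k$ indices $i$. Then for every integer $j\ge1$ and every $g\in G$, the number $N$ of solutions of*
$$x_1+\dots+x_n=g,\qquad x_i\in B_i,$$
*satisfies*
$$\log\frac{N}{4^{-r}\prod_i|B_i|}\ \le\ (2j+1)d+r\,2^{-j}+4r\Big(\frac j{j+1}\Big)^{k/2}.$$

*Proof.* Assume $N>0$, and call the left side $v$. Let $(X_1,\dots,X_n)$ be a uniformly random solution, and let $Y_m=X_1+\dots+X_m$ for $0\le m\le n$. Define

$$p_m=\sum_{i\le m}\log|B_i|-H(X_1,\dots,X_m),\qquad q_m=\sum_{i>m}\log|B_i|-H(X_{m+1},\dots,X_n).$$

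By the chain rule, $p_m$ is nondecreasing and $q_m$ is nonincreasing in $m$. Also

$$p_0=q_n=0,\qquad p_n=q_0=2r-v.$$

We first express the deficiencies and leaks of the walk through $p$ and $q$. Given $Y_m=y$, the solution is uniform on the product of the set of prefixes with sum $y$ and the set of suffixes with sum $g-y$. So the prefix $(X_1,\dots,X_m)$ and the suffix $(X_{m+1},\dots,X_n)$ are conditionally independent given $Y_m$. Each of them determines $Y_m$. Hence

$$\log N=H(X_1,\dots,X_m)+H(X_{m+1},\dots,X_n)-H(Y_m),$$

which rearranges to

$$D(Y_m)=v+p_m+q_m. \tag{3}$$

The same conditional independence, at positions $m-1$ and $m$, gives

$$
\begin{aligned}
L(X_m\mid Y_{m-1})&=r-H(X_m\mid X_1,\dots,X_{m-1})=d_m+p_m-p_{m-1},\\
L(X_m\mid Y_m)&=r-H(X_m\mid X_{m+1},\dots,X_n)=d_m+q_{m-1}-q_m.
\end{aligned}\tag{4}
$$

Take an index $m$ with $d_m\le d$. Apply Lemma 2 to the step with $Y=Y_{m-1}$, $X=X_m$ and constant $T$. By (3) and (4),

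$$2v+p_{m-1}+p_m+q_{m-1}+q_m\le(2j+1)\big(2d+p_m-p_{m-1}+q_{m-1}-q_m\big)+2r\,2^{-j}.$$

With $e=\frac12\big(v-(2j+1)d-r2^{-j}\big)$, this is equivalent to

$$(j+1)\big[(p_{m-1}+e)+(q_m+e)\big]\ \le\ j\big[(p_m+e)+(q_{m-1}+e)\big]. \tag{5}$$

If $e\le0$, the proposition holds. Suppose $e>0$, and consider the ratios

$$\frac{p_m+e}{p_{m-1}+e}\qquad\text{and}\qquad\frac{q_{m-1}+e}{q_m+e}.$$

Both are at least 1 for every $m$. By (5), one of them is at least $(j+1)/j$ whenever $d_m\le d$. Finally, we multiply the ratios over all $m$:

$$
\begin{aligned}
&\Big(\frac{j+1}j\Big)^k &&\text{(5)}\\
\le{}&\prod_{m=1}^n\frac{p_m+e}{p_{m-1}+e}\cdot\frac{q_{m-1}+e}{q_m+e} &&\text{telescope}\\
={}&\Big(\frac{2r-v+e}e\Big)^2 &&e\le v\le 2r\\
\le{}&\Big(\frac{2r}e\Big)^2.
\end{aligned}
$$

Thus $2e\le4r\,(j/(j+1))^{k/2}$, which is the claim. $\square$

## 4 Repeated Pseudo-telepathy Games

As in [1], a game is specified by input domains $D_i$, output ranges $R_i$, a promise $P$ and a winning condition $W$. Primed variables denote outputs. A deterministic classical strategy is a parallel composition of local assignments,

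$$S\ =\ \big\|_{i}\ \ \mathit{output}_i:=f_i(\mathit{input}_i).$$

Inputs are uniform among those satisfying $P$. A strategy with private or shared randomness is a mixture of deterministic ones, so it suffices to prove upper bounds for deterministic strategies.

In the repeated game, inputs and outputs are vectors of length $r$, and all arithmetic is coordinatewise. The functions $f_i$ are arbitrary. An *error vector* $E\in\{0,1\}^r$ records which games are lost, so $W$ is the condition $E=0$. We bound the probability of every value of $E$.

### 4.1 Mermin's game

In the $n$-player version of Mermin's game, each player receives a bit and outputs a bit. The inputs have an even sum, and the parity of the outputs must equal the parity of half that sum. For later use we add a fixed offset $t\in\mathbb Z^r$; the usual game has $t=0$. The repeated game is formalised as follows:

$$
\begin{aligned}
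&D_i=R_i=\{0,1\}^r &&\text{inputs }x_i\text{ and outputs }y_i'\\
&P\ =\ \Big(t+\sum_ix_i\equiv0\pmod 2\Big) &&\text{the promise}\\
&E=\Big(\frac{t+\sum_ix_i}2-\sum_iy_i'\Big)\bmod2 &&\text{the error vector}
\end{aligned}
$$

Exactly $2^{(n-1)r}$ inputs satisfy $P$.

**Theorem 4.** *For all $n\ge3$, $r\ge1$, $t\in\mathbb Z^r$ and $w\in\{0,1\}^r$, every classical strategy satisfies*
$$\Pr(E=w)\le2^{-(1-\varepsilon_n)r},\qquad\varepsilon_n=7\cdot2^{-0.84\sqrt n}.$$

*Proof.* For $n=3$ we have $\varepsilon_n>1$ and there is nothing to prove, so let $n\ge4$. Following [8], represent the strategy $y_i:=f_i(x_i)$ by the sets

$$B_i=\{\,x+2f_i(x)\bmod4\ :\ x\in\{0,1\}^r\}.$$

Each $B_i$ is a partial transversal of size $2^r$. Since $2\equiv-2\pmod4$,

$$P\wedge(E=w)\quad\Longleftrightarrow\quad\sum_i\big(x_i+2f_i(x_i)\big)\equiv2w-t\pmod4. \tag{6}$$

Note that the right side implies $P$, by reduction modulo 2. Apply Proposition 3 with $d=0$ and $k=n$, and divide by $2^{(n-1)r}$. For every $j\ge1$ we obtain

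$$\Pr(E=w)\le2^{-(1-\eta)r},\qquad\eta=2^{-j}+4\Big(\frac j{j+1}\Big)^{n/2}.$$

It remains to choose $j$. Let $\tau=\sqrt{n/(2\ln2)}$, so that $\tau\ge0.84\sqrt n>3/2$, and let $j=\lfloor\tau-\frac12\rfloor\ge1$. Then

$$
\begin{aligned}
&\eta &&\ln(1+1/j)\ge2/(2j+1)\\
\le{}&2^{-j}+4\exp\!\big(-n/(2j+1)\big) &&j>\tau-\tfrac32,\ \ 2j+1\le2\tau\\
\le{}&2^{3/2}\,2^{-\tau}+4\exp\!\big(-n/(2\tau)\big) &&n=2\tau^2\ln2\\
={}&(2^{3/2}+4)\,2^{-\tau}\\
\le{}&\varepsilon_n. &&\square
\end{aligned}
$$

The error term cannot be removed. Repeating an optimal single-game strategy wins with probability $(\frac12+2^{-\lceil n/2\rceil})^r$. So any valid replacement for $\varepsilon_n$ is at least $\log(1+2^{1-\lceil n/2\rceil})$.

### 4.2 Parity games

In a parity game each player receives an $l$-bit number and outputs one bit. The sum of the inputs is a multiple of $2^l$, and the outputs must add up to the quotient modulo 2. The repeated game is:

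$$
\begin{aligned}
&D_i=\{0,\dots,2^l-1\}^r,\quad R_i=\{0,1\}^r &&\text{inputs }\alpha_i\text{ and outputs }\beta_i'\\
&P\ =\ \Big(\sum_i\alpha_i\equiv0\pmod{2^l}\Big) &&\text{the promise}\\
&E=\Big(2^{-l}\sum_i\alpha_i-\sum_i\beta_i'\Big)\bmod2 &&\text{the error vector}
\end{aligned}
$$

Quantum players run the following program from [1] once per coordinate:

$$\psi:=\frac{|0\rangle^{\otimes n}+|1\rangle^{\otimes n}}{\sqrt2}\ ;\quad\big\|_i\ \big(\psi_i:=U_i\psi_i\ ;\ \psi_i:=\mathsf H\psi_i\ ;\ \mathbf{measure}\ \psi_i\ \beta_i\big).$$

Here $\mathsf H$ is the Hadamard transform and $U_i=\mathrm{diag}\big(1,\exp(\sqrt{-1}\,\pi\alpha_i/2^l)\big)$. Under the promise, the operators $U_i$ multiply $|1\rangle^{\otimes n}$ by $(-1)^{\sum_i\alpha_i/2^l}$. The Hadamard transforms then leave only outcomes of the required parity, so $E=0$ with certainty.

For classical players we have our main result. Let $h$ denote the binary entropy function.

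**Theorem 5.** *For all $n\ge3$ and $l,r\ge1$, every classical strategy for the repeated parity game satisfies:*

1. *$\Pr(E=w)\le2^{-(1-\varepsilon_n)r}$ for every $w\in\{0,1\}^r$.*
2. *For $\frac12\le\gamma\le1$, the probability of winning at least $\gamma r$ games is at most $2^{-(1-h(\gamma)-\varepsilon_n)r}$.*

*Proof.* Split off the top bit of each input:

$$\alpha_i=\theta_i+2^{l-1}x_i,\qquad\theta_i\in\{0,\dots,2^{l-1}-1\}^r,\quad x_i\in\{0,1\}^r.$$

Condition on $\theta_1,\dots,\theta_n$. The promise forces $\sum_i\theta_i=2^{l-1}t$ for some $t\in\mathbb Z^r$, and then

$$\sum_i\alpha_i=2^{l-1}\Big(t+\sum_ix_i\Big).$$

So the $x_i$ are uniform subject to the promise of Section 4.1 with offset $t$. The two error vectors coincide, and player $i$'s output is now a function of $x_i$ alone. Applying Theorem 4 and averaging over the $\theta_i$ proves part 1.

For part 2, sum part 1 over the vectors $w$ of weight at most $(1-\gamma)r$. There are at most $2^{h(\gamma)r}$ of them. $\square$

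Guessing makes $E$ uniform, so part 1 with $w=0$ completes the proof of (1). When $\gamma r$ is an integer, guessing wins at least $\gamma r$ games with probability at least $2^{-(1-h(\gamma))r}/(r+1)$. The exponent in part 2 is therefore also optimal to within $\varepsilon_n$.

If $n\ge1.5\log^2(7r)$, then $\varepsilon_nr\le1$ and

$$2^{-r}\le\omega(n,l,r)\le2\cdot2^{-r}.$$

Thus with polylogarithmically many players, no classical strategy is more than twice as successful as guessing.

### 4.3 Parity games with communication

We now let classical players broadcast at most $c$ bits in total, interactively, before answering. The generic estimate is that this multiplies the success probability by at most $2^c$, which says nothing once $c\ge r$. In parity games communication is far less useful, because most players can send only a small share of it.

**Theorem 6.** *Let $j\ge1$ be an integer and let $n\ge4j+2$. For all $l,r\ge1$ and $w\in\{0,1\}^r$, every classical protocol with at most $c$ bits of communication satisfies*
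$$\log\Pr(E=w)\ \le\ -r+r\,2^{-j}+4r\Big(\frac j{j+1}\Big)^{n/4}+\frac{(4j+2)\,c}n.$$

*Proof.* Fix the randomness, and condition on the $\theta_i$ as in Theorem 5. What remains is a deterministic protocol for the game of Section 4.1.

Its at most $2^c$ transcripts partition all of $(\{0,1\}^r)^n$, including the inputs that violate the promise, into product sets $C=C_1\times\dots\times C_n$. On each $C$, player $i$'s output is a function $f_i^C(x_i)$. Write

$$\mu_C=\frac{|C|}{2^{nr}},\qquad\kappa=\frac{4j+2}n\le1,\qquad\eta=2^{-j}+4\Big(\frac j{j+1}\Big)^{n/4}.$$

For a nonempty $C$, the sets $B_i=\{x+2f_i^C(x):x\in C_i\}$ are partial transversals, with $\sum_id_i=\log(1/\mu_C)$. At least $n/2$ of the $d_i$ are at most $d=\frac2n\log(1/\mu_C)$. By (6) and Proposition 3, the number of inputs in $C$ that satisfy $P$ and give $E=w$ is at most

$$|C|\;4^{-r}\,2^{\eta r}\,\mu_C^{-\kappa}.$$

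Finally,

$$
\begin{aligned}
&\Pr(E=w) &&\text{sum over }C\text{, divide by }2^{(n-1)r}\\
\le{}&2^{-(1-\eta)r}\sum_C\mu_C^{1-\kappa} &&\text{concavity, }\textstyle\sum_C\mu_C=1\\
\le{}&2^{-(1-\eta)r}\,2^{\kappa c}.
\end{aligned}
$$

Averaging over the fixed data completes the proof. $\square$

For example, take $j=5$, $n\ge120$ and $c\le nr/500$. The three error terms are then at most $0.032r$, $0.017r$ and $0.044r$, so the players win all $r$ games with probability at most $2^{-0.9r}$.

For $l=1$, $(n-1)r$ bits suffice to win with certainty: all players but one announce their inputs. So for $n\ge120$, the classical communication needed to exceed success probability $2^{-0.9r}$ is $\Theta(nr)$. Quantum players win every game with none.

## 5 Conclusion and Future Work

We have shown that the classical value of $r$ simultaneous $n$-player parity games is $2^{-(1-o(1))r}$ as $n$ grows, uniformly in $r$ and in the input length. The same argument gives the threshold exponent up to the same error, and for one-bit inputs the communication cost up to a constant factor.

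Two limitations remain. First, (1) is nontrivial only for $n\ge12$, so it does not improve the known results on the three-player game. Second, the best possible error term is located only between $2^{-O(n)}$ and $2^{-\Omega(\sqrt n)}$. The loss comes from the trade-off between $2j+1$ and $2^{-j}$ in Lemma 2. An inequality $K\le C\Lambda$ with an absolute constant $C$ would give an error of $2^{-\Omega(n)}$ by the argument of Section 3.3. We do not know whether such an inequality holds.

## Appendix A: Entropy

The entropy of $A$ is $H(A)=-\sum_a\Pr(A=a)\log\Pr(A=a)$, and $H(A\mid B)=H(A,B)-H(B)$. The following facts are standard [17], and each also holds conditionally on a further random variable.

**Range.** If $A$ takes at most $N$ values, then $0\le H(A)\le\log N$. The upper bound is attained by the uniform distribution on $N$ values.

**Chain rule and subadditivity.** $H(A,B)=H(A)+H(B\mid A)\le H(A)+H(B)$, with equality when $A$ and $B$ are independent.

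**Conditioning.** If $F$ is a function of $B$, then $H(A\mid B)\le H(A\mid F)$. This is the first law for leaks.

**Submodularity.** If $F$ is a function of $A$ and also a function of $B$, then $H(A)+H(B)\ge H(A,B)+H(F)$. This is subadditivity conditioned on $F$.

To prove law (2), let $X$ be transversal, and let $O_a$ and $O_b$ be conditionally independent given $X$. Then

$$
\begin{aligned}
&H(X\mid O_a,O_b) &&\text{chain rule, independence}\\
={}&H(X)+H(O_a\mid X)+H(O_b\mid X)-H(O_a,O_b) &&\text{subadditivity}\\
\ge{}&H(X\mid O_a)+H(X\mid O_b)-H(X) &&H(X)\le r\\
\ge{}&H(X\mid O_a)+H(X\mid O_b)-r.
\end{aligned}
$$

Subtracting both sides from $r$ gives (2).
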